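\documentclass[11pt]{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\V}{\mathcal V}
\newcommand{\per}{\operatorname{per}}

\begin{document}

\title{Every link occurs on Ghrist's template\\ with nearly optimal period}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\V$ be Ghrist's universal template. Let $\per(L)$ be the least total period of a collection of closed orbits on $\V$ isotopic to the link $L$. We prove that if $L$ has three-page index $n$, then $n/2\le\per(L)\le C^{\log^*n}\,n\log n$, where $C$ is an absolute constant and $\log^*$ is the iterated logarithm. In particular, every non-split link with $c$ crossings occurs on $\V$ with period at most $c^{1+o(1)}$. The exponent is optimal for knots, and for links the factor $\log n$ is necessary as well.
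\end{abstract}

Ghrist \cite{ghrist} discovered that a branched surface with only four strips carries every knot and link among its closed orbits. How long must those orbits be? We answer this for each individual link, up to a factor that is barely larger than a logarithm. The argument does not use Ghrist's theorem, so it also gives a new proof of it.

The results are stated in the introduction and proved in Section \ref{sec:proof}. The last section contains an example, an application to flows, and a description of what remains open.

\section{Introduction}

All links are oriented and all logarithms are to the base $2$. We write $\log^*n$ for the number of times that $\log$ must be applied to $n$ to reach a number at most $1$. Thus $\log^*n\le5$ for $n\le2^{65536}$, and $C^{\log^*n}$ grows more slowly than any fixed iterate of the logarithm.

Fix three half-planes, or \emph{pages}, $H_0,H_+,H_-$ with a common boundary line $\ell$. We view them so that $\ell$ is horizontal, $H_0$ projects onto the lower half of the plane, and $H_\pm$ project onto the upper half, with $H_+$ in front. A \emph{three-page presentation} of $L$ is a copy of $L$ that consists of finitely many disjoint arcs in each page, such that the two arcs ending at a point of $\ell$ lie in different pages. Every link has one \cite{dyn}. The least possible number of points on $\ell$ is the \emph{three-page index} $\alpha_3(L)$ \cite{jly}.

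It is convenient to build Ghrist's template in the same book. Mark six disjoint segments on $\ell$, called from left to right
\[e_1,\ b_1,\ r_1,\ e_2,\ b_2,\ r_2,\]
and choose disjoint left and right subsegments of each $b_i$. Attach the following bands of nested arcs.
\begin{itemize}
\item In $H_0$, join the left part of $b_i$ to $e_i$ and the right part of $b_i$ to $r_i$.
\item In $H_+$, join $e_1$ to $b_1$ and $r_1$ to $b_2$.
\item In $H_-$, join $e_2$ to $b_2$ and $r_2$ to $b_1$.
\end{itemize}
The result is $\V$. Its semiflow follows the arcs, crosses the \emph{branch lines} $b_1,b_2$ downwards, and stretches each of the four subsegments affinely over a whole branch line. The strips through $r_1$ and $r_2$ form an unknotted, untwisted ring. The strips through $e_1$ and $e_2$ are the \emph{ears}. Both leave the ring on the left. The first returns in front of it and the second behind it.

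Closed orbits correspond bijectively to periodic itineraries through the four strips, and their order along a branch line is lexicographic. The \emph{period} of an orbit is the number of times it crosses $b_1\cup b_2$. We let $\per(L)$ be the least total period of a collection of distinct closed orbits isotopic to $L$.

Templates were introduced by Birman and Williams \cite{bw}, who expected that none could carry all knots. Ghrist's theorem \cite{ghrist,ghs} says that $\per(L)$ is always finite. His proof puts a braid on a ring with many ears and embeds that ring in $\V$ by iterated substitutions, which produces exponentially long orbits. De Paiva, Hui and Rodr\'\i guez-Migueles \cite{dhr} turned universality into the statement that all links are generalised T-links. Explicit and polynomial-time constructions of such presentations have since been studied by de Paiva and Liu \cite{dl1,dl2}, and we claim no priority for a merely polynomial bound. To our knowledge, no nearly linear bound was known. Our main result is the following two-sided estimate.

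\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every link $L$, with $n=\alpha_3(L)$, satisfies
\begin{equation}\label{eq:main}
\frac n2\ \le\ \per(L)\ \le\ C^{\log^*n}\,n\log n.
\end{equation}
\end{theorem}

The left inequality is immediate, because closed orbits of total period $T$ form a three-page presentation with $2T$ points on $\ell$. The logarithm on the right cannot be removed. Indeed, $\V$ has fewer than $2^{p+1}$ closed orbits of period at most $p$. Taking $p=\lfloor\log\mu\rfloor-2$ shows that
\begin{equation}\label{eq:components}
\per(L)\ge\frac\mu2(\log\mu-2)\quad\text{if $L$ has $\mu$ components.}
\end{equation}

\begin{example}\label{ex:unlink}
The unlink of $\mu$ components has $\alpha_3\le2\mu$. The obvious way to put it on $\V$ is to let the $a$-th component make $a$ turns in each ear, and this has total period about $\mu^2$. By \eqref{eq:main} and \eqref{eq:components}, the best way has total period $\mu\log\mu$, up to a factor $2^{O(\log^*\mu)}$.
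\end{example}

In terms of the crossing number we obtain the following.

\begin{corollary}\label{cor:crossing}
Let $P(c)$ be the maximum of $\per(L)$ over the non-split links with crossing number at most $c$. There are constants $\kappa,C'>0$ such that, for large $c$,
\[\kappa\,c\log c\ \le\ P(c)\ \le\ (C')^{\log^*c}\,c\log c.\]
Moreover, every prime non-split alternating link with crossing number $c$ has $c/2\le\per(L)\le c^{1+o(1)}$.
\end{corollary}

The theorem also shows that every link type recurs on $\V$ at a nearly exponential rate. For comparison, the number of all closed orbits of period at most $T$ is less than $2^{T+1}$.

\begin{corollary}\label{cor:copies}
For every link $L$ there is a constant $C_L$ such that, for large $T$, the template $\V$ carries at least $2^{\,T/C_L^{\log^*T}}$ mutually split copies of $L$, each of total period at most $T$.
\end{corollary}

We now give the statement that we will actually prove. Braids are drawn downwards, and a crossing is called positive if the strand moving to the right is in front. For a permutation $\pi$, let $\pi^+$ (respectively $\pi^-$) be the braid inducing $\pi$ in which all crossings are positive (respectively negative) and any two strands cross at most once.

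Fix a finite ordered alphabet and signs $\epsilon_0,\dots,\epsilon_{p-1}$. A \emph{code} with these signs is a non-empty finite set $S_0$ of periodic sequences of letters that is invariant under the $p$-th power of the shift. Let $S_t$ be its image under the $t$-th power of the shift, ordered lexicographically, and put $N=|S_0|$. The shift $S_t\to S_{t+1}$ is a bijection of ordered sets, so it defines a permutation $\pi_t$ of $\{1,\dots,N\}$. The \emph{braid of the code} is
\[\pi_0^{\epsilon_0}\pi_1^{\epsilon_1}\cdots\pi_{p-1}^{\epsilon_{p-1}}\in B_N,\]
and its closure is the \emph{link of the code}. We say that the code has $p$ \emph{stages} and $N$ \emph{strands}.

\begin{proposition}\label{pro:code}
There is an absolute constant $C_0$ with the following property. If $L$ is the link of a code with signs $(+,-)$, with $m\ge2$ letters and $N$ strands, then
\[\per(L)\le C_0^{\log^*m}\,N\log m.\]
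\end{proposition}

Thus $\V$ can imitate a letter from an alphabet of size $m$ at little more than the cost of writing that letter in binary.

\section{Proof of the main theorem}\label{sec:proof}

The proof of Proposition \ref{pro:code} has three ingredients. A code with many stages can be folded into one with two stages. The full twists created by the two ears can be made to cancel. Finally, a long letter can be spelled out digit by digit, provided that the digits are then repeated backwards with the opposite sign.

\subsection{Standard tools}

Given two linear orders $\prec$ and $\prec'$ on a set of strands, write $[\prec,\prec']^\pm$ for the positive or negative permutation braid that starts in the first order and ends in the second. Then $[\prec,\prec']^{-\epsilon}$ is the inverse of $[\prec',\prec]^{\epsilon}$. A positive braid in which any two strands cross at most once is determined by its permutation \cite{em}. Hence
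\begin{equation}\label{eq:rule}
[\prec,\prec']^\epsilon\,[\prec',\prec'']^\epsilon=[\prec,\prec'']^\epsilon\quad\text{if no pair is reversed by both factors.}
\end{equation}
We write $\Delta_k^2$ for the positive full twist on the leftmost $k$ strands. It commutes with every braid supported on those strands. In particular, the $\Delta_k^2$ commute with each other.

Linear upper bounds for $\alpha_3$ are known, with better constants than the following one \cite{yoo}. We include the short argument.

\begin{lemma}\label{lem:diagram}
If $L$ has a connected diagram with $c\ge1$ crossings, then $\alpha_3(L)\le6c+2$.
\end{lemma}

\begin{proof}
Regard the diagram as a graph on the sphere, with $c$ vertices and $2c$ edges. The boundary of a thin neighbourhood of a spanning tree is a circle that meets the diagram in $2(c+1)$ points. At each crossing, push a thin finger of this circle inwards, so that one side of the finger runs along a short overpassing arc. This adds four marked points: the two ends of the overpass and two intersections with the underpassing strand. Take the circle as $\ell$ and its two sides as two of the pages, and lift the overpasses into the third.
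\end{proof}

The next lemma combines Cromwell's passage from open books to closed braids \cite{crom} with the usual factorisation of a layered, or Mikado, braid \cite{dg}.

\begin{lemma}\label{lem:six}
Every link $L$ is the link of a code with signs $(+,-,+,-,+,-)$, with $N$ strands and $N$ letters, for some $N\le\alpha_3(L)$.
\end{lemma}

\begin{proof}
Take a minimal three-page presentation, and use cylindrical coordinates $(r,\theta,z)$ around $\ell$. Near each of its points on $\ell$, the link passes from one page to another. Replace this piece by an arc at constant height $z$ on a thin cylinder $r=\rho$, running from the first page to the second in the direction of increasing $\theta$, through less than a full turn. This is an isotopy.

Make each arc in a page rectangular: it moves out at constant $z$, travels parallel to $\ell$ at its own value of $r$, and comes back. Nested arcs are given radii in the order of nesting. After tilting these arcs slightly, $L$ is a closed braid around $\ell$ with $N\le\alpha_3(L)$ strands. It is a product of three braids, one for each page.

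Each of the three factors is \emph{layered}: in the radial projection, the crossings are determined by a fixed depth order of the strands. A layered braid can be isotoped, with each strand staying at its own depth, so that halfway down the strands appear in order of depth with the rearmost on the left. Straightening the two halves turns the first into a positive permutation braid and the second into a negative one. Thus $L$ is the closure of some $\pi_0^+\pi_1^-\cdots\pi_4^+\pi_5^-$.

For each starting position in $\{1,\dots,N\}$, record the successive positions of the strand as it keeps travelling around the closed braid. These periodic sequences form a code whose permutations are the $\pi_t$.
\end{proof}

Finally, we need the link formed by given orbits on $\V$. An orbit that does not stay in one ear is described by the numbers of turns that it makes in the two ears, alternately. Order the non-negative integers \emph{backwards}, so that larger numbers come first. Then finite collections of such orbits are the same thing as codes with signs $(+,-)$ whose letters are non-negative integers. The sets $S_0$ and $S_1$ consist of the strands arriving along the ring at $b_1$ and $b_2$, in their left-to-right order. A letter $a$ contributes $a+1$ to the period. The computation below is the uncoiling used by Birman and Kofman for Lorenz links \cite{bk}.

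\begin{lemma}\label{lem:ear}
For $t=0,1$, let $n_t(j)$ be the number of sequences in $S_t$ whose first term is an integer of size at least $j$, and put $\tau_t=\prod_{j\ge1}\Delta^2_{n_t(j)}$. Then the orbits form the closure of
\[\tau_0\,\pi_0^+\,\tau_1^{-1}\,\pi_1^-.\]
\end{lemma}

\begin{proof}
Consider the first ear. Let $I_j\subset b_1$ be the interval of points that will make exactly $j$ more turns in it. These intervals appear from left to right in decreasing order of $j$, and the ear carries $I_j$ onto $I_{j-1}$.

Let $Z_j$ be the set of arriving strands that make at least $j$ turns. These are the leftmost $n_0(j)$ strands. For $j\ge1$ they travel from $I_j$ to $I_{j-1}$ as a flat bundle. On the way, the bundle passes in front of its own incoming part. It then merges from the front with the arriving strands of $Z_{j-1}\setminus Z_j$.

The loops made by these bundles are nested, and the innermost belongs to the largest number of turns $M$. Pull them tight from the inside out. The $j$-th loop is a positive curl in the bundle $Z_j$, so it becomes $\Delta^2_{n_0(j)}$. It is followed by a positive permutation braid $\rho_j$ on $Z_{j-1}$, in which strands of $Z_j$ cross only strands of $Z_{j-1}\setminus Z_j$. The ear is therefore isotopic to the braid
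\[\Delta^2_{n_0(M)}\,\rho_M\cdots\Delta^2_{n_0(1)}\,\rho_1.\]
Everything preceding $\Delta^2_{n_0(j)}$ is supported on $Z_j$, so all the twists can be moved to the beginning. No pair of strands crosses in two of the $\rho_j$, so their product is $\pi_0^+$ by \eqref{eq:rule}. The second ear is treated in the same way, with all crossings reversed.
\end{proof}

\subsection{Proof of Proposition \ref{pro:code}}

Let $f(m)$ be the supremum of $\per(L)/N$ over all codes with signs $(+,-)$ and at most $m$ letters, where $L$ is the link of the code and $N$ is its number of strands. This is a non-decreasing function of $m$.

We may always insert into a code an \emph{idle} stage of either sign, at which all sequences have the same letter. This changes no lexicographic comparison, and the new permutation is the identity. Hence the braid is unchanged.

Our first lemma plays the role that the embedding of rings with many ears plays in \cite{ghrist}.

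\begin{lemma}\label{lem:fold}
Let $q$ be odd. The link of a code with $2q$ alternating signs $(+,-,\dots,+,-)$, with $m$ letters and $N$ strands, is also the link of a code with signs $(+,-)$, with $qm$ letters and $qN$ strands.
\end{lemma}

\begin{proof}
Consider the permutations
\[s_+=(1\ 2)(3\ 4)\cdots(q-2\ \ q-1),\qquad s_-=(2\ 3)(4\ 5)\cdots(q-1\ \ q),\]
and define $z_0=1$ and $z_{t+1}=s_{\epsilon_t}(z_t)$. The product of $s_+$ and $s_-$ is a $q$-cycle. So $z_t$ has period $2q$, and it takes each value in $\{1,\dots,q\}$ once for even $t$ and once for odd $t$.

Replace each letter $u$ occurring at stage $t$ by the pair $(z_t,u)$, and order pairs lexicographically. The union of the modified sets $S_t$ over even $t$ is a code with signs $(+,-)$, with $qm$ letters and $qN$ strands. At each of its two stages, the strands form $q$ consecutive blocks of size $N$. The modified $S_t$ is the block numbered $z_t$, and its internal order is unchanged. The shift carries it to the block numbered $z_{t+1}$ by the permutation $\pi_t$.

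By \eqref{eq:rule}, each of the two new permutation braids is a product of two factors. The first consists of the braids $\pi_t^{\epsilon_t}$ inside the blocks. The second permutes the blocks as flat bundles. So the new link is obtained from the blackboard $N$-parallel of the closure of
\[\gamma=\sigma_1\sigma_3\cdots\sigma_{q-2}\;\sigma_2^{-1}\sigma_4^{-1}\cdots\sigma_{q-1}^{-1}\in B_q\]
by inserting $\pi_0^{\epsilon_0},\dots,\pi_{2q-1}^{\epsilon_{2q-1}}$ along it, in this order. Each generator occurs in $\gamma$ exactly once, so its closure is an unknot. Its writhe is zero, so the parallel runs along an unknotted and untwisted annulus. The new link is therefore the closure of the original braid.
\end{proof}

\begin{lemma}\label{lem:base}
We have $f(m)\le8m+4$.
\end{lemma}

\begin{proof}
Start with a code with signs $(+,-)$, letters $1,\dots,m$ and $N$ strands. Let $*$ be a fixed letter. Rewrite each sequence of $S_0$ by the rule
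\[(u,v,u',v',u'',\dots)\ \longmapsto\ (u,*,v,v,*,u',\ \ u',*,v',v',*,u'',\ \ \dots).\]
We obtain a code with six alternating signs. Its permutations are $\pi_0$, $1$, $1$, $\pi_1$, $1$, $1$, so it has the same braid.

Apply Lemma \ref{lem:fold} with $q=3$, for which $(z_0,\dots,z_5)=(1,2,3,3,2,1)$. We get a code with the same link and $3N$ strands. Call its braid $\Pi_0^+\Pi_1^-$. It has the following properties.
\begin{itemize}
\item The braid $\Pi_0^+$ is supported on the first $2N$ strands. Indeed, $s_+$ fixes the third block, and the permutation inside it is that of stage $2$, which is trivial.
\item The braid $\Pi_1^-$ is supported on the last $2N$ strands. Indeed, $s_-$ fixes the first block, and the permutation inside it is that of stage $5$, which is trivial.
\item The letters that occur have the form $(1,u)$, $(2,*)$ or $(3,v)$. Each is the first term of equally many sequences at the two stages.
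\end{itemize}
Rename the letters by
\[(1,u)\mapsto2m+1-u,\qquad(2,*)\mapsto m,\qquad(3,v)\mapsto m-v.\]
This preserves their order when the integers are ordered backwards. Hence we may read the new letters as numbers of turns in the ears of $\V$.

By the third property, the two products of twists in Lemma \ref{lem:ear} are equal. Write this common product as $\tau''\tau'$, where $\tau'$ collects the factors with $j\le m$ and $\tau''$ collects those with $j>m$. Each factor of $\tau'$ is a full twist on at least $2N$ strands, so it commutes with $\Pi_0^+$. Each factor of $\tau''$ is a full twist on at most $N$ strands, so it commutes with $\Pi_1^-$. Therefore the orbits form the closure of
\[\tau''\tau'\;\Pi_0^+\;(\tau')^{-1}(\tau'')^{-1}\;\Pi_1^-=\tau''\;\Pi_0^+\Pi_1^-\;(\tau'')^{-1},\]
which is the link we started with.

Each of the $N$ sequences in $S_0$, with first terms $u$ and $v$, accounts for
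\[2(2m+2-u)+2(m+1)+2(m-v+1)\le8m+4\]
crossings of the branch lines.
\end{proof}

The last lemma converts this linear cost into an almost logarithmic one.

\begin{lemma}\label{lem:palindrome}
For all $m,k\ge1$ we have $f(m^k)\le4k\,f(4km)$.
\end{lemma}

\begin{proof}
Let $a$ be a function from a set of strands to an ordered set, and let $\prec$ be an order on the strands. Write $a{\prec}$ for the order that compares values of $a$ first and breaks ties by $\prec$. A stage of a code with sign $\epsilon$, letters $a$ and outgoing order $\prec$ contributes the braid $[a{\prec},\prec]^\epsilon$.

We claim that for any two such functions $a$ and $b$,
\begin{equation}\label{eq:aba}
[ab{\prec},ba{\prec}]^{-\epsilon}\;[ba{\prec},a{\prec}]^{\epsilon}\;[a{\prec},\prec]^{\epsilon}=[ab{\prec},\prec]^{\epsilon}.
\end{equation}
Call a pair of strands \emph{tied} if $a$ takes the same value on both. The orders $ab{\prec}$ and $a{\prec}$ differ only on tied pairs. The orders $ba{\prec}$ and $ab{\prec}$ differ only on untied pairs, and so do $a{\prec}$ and $\prec$. Thus \eqref{eq:rule} gives
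\begin{align*}
[ba{\prec},a{\prec}]^\epsilon&=[ba{\prec},ab{\prec}]^\epsilon\,[ab{\prec},a{\prec}]^\epsilon,\\
[ab{\prec},\prec]^\epsilon&=[ab{\prec},a{\prec}]^\epsilon\,[a{\prec},\prec]^\epsilon.
\end{align*}
Substituting the first identity into the left side of \eqref{eq:aba} and cancelling, we obtain the right side of the second. This proves the claim.

Since $aba{\prec}=ab{\prec}$, equation \eqref{eq:aba} has the following meaning. A stage with sign $\epsilon$ and letters $(a,b)$ can be replaced by three stages with letters $a,b,a$ and signs $-\epsilon,\epsilon,\epsilon$. The substitution $(a,b)\mapsto aba$ is injective and preserves order, so the other stages are unaffected.

Now take a code with signs $(+,-)$ whose letters are $k$-tuples from $\{1,\dots,m\}$, ordered lexicographically. Applying the replacement repeatedly to the middle stage, we may replace each letter $(u_1,\dots,u_k)$ by the palindrome
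\[u_1\cdots u_{k-1}\,u_k\,u_{k-1}\cdots u_1.\]
If the original sign is $\epsilon$, then the first $k-1$ new stages have sign $-\epsilon$ and the remaining $k$ have sign $\epsilon$. The result has the same braid, $m$ letters and $4k-2$ stages.

Complete each stage to a pair with signs $(+,-)$ by inserting an idle stage before or after it. Then add one more idle pair. Lemma \ref{lem:fold}, with $q=4k-1$, now gives a code with signs $(+,-)$ and the same link. It has fewer than $4km$ letters, and the number of strands has been multiplied by less than $4k$.
\end{proof}

It remains to solve the recursion. For integers $b\ge1$ put $g(b)=f(2^b)/b$. Given $b\ge2$, let $B=\lceil\log b\rceil$ and $k=\lceil b/B\rceil$. Then $k\le2^B$ and $b\le kB\le2b$. By Lemma \ref{lem:palindrome},
\[f(2^b)\le f(2^{kB})\le4k\,f(2^{2B+2}),\]
and therefore
\[g(b)\le\frac{4k(2B+2)}b\,g(2B+2)\le32\,g\bigl(2\lceil\log b\rceil+2\bigr).\]
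The map $b\mapsto2\lceil\log b\rceil+2$ strictly decreases every $b>10$, and for large $b$ its second iterate is at most $\log b$. So $O(\log^*b)$ iterations bring $b$ into the range $b\le10$, where $g$ is bounded by Lemma \ref{lem:base}. Taking $b=\lceil\log m\rceil$, we get $f(m)\le C_0^{\log^*m}\log m$ for $m\ge2$. This proves Proposition \ref{pro:code}.\qed

\subsection{Deduction of the theorem and its corollaries}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound was explained in the introduction. By Lemma \ref{lem:six} and Lemma \ref{lem:fold} with $q=3$, the link $L$ is the link of a code with signs $(+,-)$ having at most $3n$ letters and at most $3n$ strands. Hence $\per(L)\le3n\,f(3n)$. Since $n\ge2$, we have $\log^*n\ge1$, so the constant factors in Proposition \ref{pro:code} can be absorbed into $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:crossing}]
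The upper bounds follow from Theorem \ref{thm:main} and Lemma \ref{lem:diagram}. The lower bound for $P(c)$ is \eqref{eq:components} applied to a chain of $\mu$ unknots, which has a diagram with $2\mu-2$ crossings.

The arcs of a three-page presentation can be turned about $\ell$ into separate half-planes, so $\alpha_3(L)$ is at least the arc index of $L$. For a prime non-split alternating link, the arc index is at least $c+2$ \cite{mb}. The lower bound $c/2$ now follows from \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:copies}]
Put $a=\alpha_3(L)$. We may assume that $C\ge1$. For large $T$, let
\[\lambda=\frac T{2a\,C^{\log^*T+1}},\qquad\nu=\lfloor2^\lambda/a\rfloor.\]
The split union of $\nu$ copies of $L$ has three-page index at most $\nu a\le2^\lambda\le2^T$. By Theorem \ref{thm:main}, it occurs on $\V$ with total period at most $C^{\log^*T+1}\nu a\lambda=\nu T/2$. At least $\nu/2$ of the copies therefore have period at most $T$, and $\nu/2$ has the required size.
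\end{proof}

\section{Remarks and examples}

Every step of the construction is an explicit substitution on periodic words. For small links there is no need to use Lemma \ref{lem:palindrome}.

\begin{example}
The figure-eight knot is the closure of $\sigma_1\cdot\sigma_2^{-1}\cdot\sigma_1\cdot\sigma_2^{-1}\cdot1\cdot1$. As in Lemma \ref{lem:six}, it is the link of a code with six stages, three strands and three letters. Folding gives nine strands and nine letters. By Lemma \ref{lem:base}, the knot occurs on $\V$ with period at most $9\cdot76=684$.
\end{example}

\begin{remark}
Suppose that a template $\mathcal T$ contains an isotopic copy of $\V$ as a subtemplate. Each strip of $\V$ then runs through a fixed finite sequence of strips of $\mathcal T$, so periods increase by at most a constant factor. Hence the upper bound in \eqref{eq:main} and Corollary \ref{cor:copies} hold on $\mathcal T$, with constants depending on $\mathcal T$. Many such templates are described in \cite{ghrist,ghs}.

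The same applies to a flow with a one-dimensional hyperbolic basic set whose Birman--Williams template \cite{bw} contains $\V$, because the flow spends a bounded time in each strip. In such a flow, every non-split link with $c$ crossings is realised by closed orbits of total duration at most $c^{1+o(1)}$.
\end{remark}

\begin{remark}
Two gaps remain. First, we do not know whether the factor $C^{\log^*n}$ is needed. It arises because Lemma \ref{lem:palindrome} reads the digits twice at each level of the recursion. Removing it for unlinks would mean that $\V$ has exponentially many mutually unlinked unknots of period at most $T$. Second, our proof that the factor $\log n$ is necessary uses links with many components. For knots, we have determined the optimal exponent, but have not decided whether a linear bound holds.
\end{remark}

\end{document}
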